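\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Fs}{(-\Delta)^s}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Location of spikes for fractional Schr\"odinger equations]
{Location of spikes for nodal and multi-peak solutions of fractional
Schr\"odinger equations in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
\[
\e^{2s}\Fs u+u=|u|^{p-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^N\setminus\Omega,
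\]
where $N\ge2$, $0<s<1$, $2<p<\frac{2N}{N-2s}$ and $\e\to0$. For $s=1$, the two
spikes of a least energy nodal solution stay inside $\Omega$ and solve a sphere
packing problem. We prove that for every $s<1$ and every bounded open set they
converge instead to the endpoints of a diameter. If $\Omega$ is a $C^1$ domain,
their distance to the boundary is asymptotic to
\[
\big(\kappa\,(\operatorname{diam}\Omega)^{N+2s+1}\e^{2s}\big)^{\frac1{N+4s+1}},
\]
with an explicit constant $\kappa=\kappa(N,s)$. The nodal set approaches the
perpendicular bisector of the diameter. As a result, least energy nodal solutions
can have arbitrarily many nodal domains in smooth star-shaped domains. We also
derive a balance law for solutions with any number of spikes, and construct
solutions at its nondegenerate equilibria.

\smallskip
{\bf Key words:} Fractional Schr\"odinger equations; nodal solutions; spike
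layers; comparison principle; nodal domains

{\bf AMS Subject Classifications:} 35R11, 35B25, 35B40, 35A15.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the singularly perturbed problem
\begin{equation}\label{P}
\e^{2s}\Fs u+u=|u|^{p-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^N\setminus\Omega,
\end{equation}
where $\Omega\subset\R^N$ is a nonempty bounded open set, $N\ge2$, $s\in(0,1)$,
$2<p<2_s^*:=\frac{2N}{N-2s}$, and
\[
\Fs u(x)=\mathrm{P.V.}\!\int_{\R^N}\big(u(x)-u(y)\big)J(x-y)\,dy,\qquad
J(x)=\frac{a}{|x|^{N+2s}},\qquad
a=\frac{4^ss\,\Gamma(\frac N2+s)}{\pi^{N/2}\Gamma(1-s)}.
\]
Solutions of \eqref{P} give standing waves of a nonlinear version of Laskin's
fractional Schr\"odinger equation \cite{La} in an infinite potential well. In the
semiclassical limit $\e\to0$, solutions of low energy consist of spikes of width
$\e$. The basic question is how the shape of $\Omega$ determines their position.

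For $s=1$ and smooth $\Omega$ the answer is classical. Ni and Wei \cite{NW}
proved that least energy solutions concentrate at points farthest from
$\partial\Omega$. Noussair and Wei \cite{NoW} proved that a least energy nodal
(sign-changing) solution has one positive and one negative spike, whose limit
positions maximize
\begin{equation}\label{pack}
\min\big\{\dist(\xi_1,\partial\Omega),\ \dist(\xi_2,\partial\Omega),\ \tfrac12|\xi_1-\xi_2|\big\}.
\end{equation}
Such a solution always has exactly two nodal domains \cite{CCN}.

For $s<1$ the spikes have polynomial tails, and much less is known. D\'avila,
del Pino, Dipierro and Valdinoci \cite{DPDV} constructed a positive solution of
\eqref{P} with one interior spike. They showed that the boundary contributes a
term of order $\e^{N+4s}$ to its energy. Medina and Wu \cite{MW} added a
potential $V$ and, extending the results of \cite{DPW} in $\R^N$, constructed
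positive solutions with several interior spikes located by $V$. Their hypotheses
exclude constant potentials, and they leave sign-changing multi-peak solutions as
an open problem.

Least energy nodal solutions of fractional Dirichlet problems were obtained in
\cite{TWW,GYZ}. Bobkov and Kolonitskii \cite{BK} proved that the supports of their
positive and negative parts reach the boundary of a Steiner symmetric set. The
classical argument for counting nodal domains fails for $\Fs$. The counting
problem is posed in \cite{Co} for the fractional Brezis--Nirenberg equation, and
is studied in \cite{CI} for radial solutions. For the linear eigenvalue problem,
planar domains on which a second eigenfunction has arbitrarily many nodal domains
were recently found in \cite{Ab}. To our knowledge, no counterpart of
\eqref{pack} was known for $s<1$.

We have three aims. The first is to locate the spikes and the nodal set of least
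energy nodal solutions of \eqref{P}. The second is to find the law that governs
solutions with several spikes. The third is to construct such solutions.

Let $\|v\|^2=\int_{\R^N}(|(-\Delta)^{s/2}v|^2+v^2)$ and
$I(v)=\frac12\|v\|^2-\frac1p\int_{\R^N}|v|^p$. For an open set $D$, put
\[
X(D)=\{v\in H^s(\R^N):\ v=0\text{ a.e. in }\R^N\setminus D\}.
\]
We call $u$ a solution of \eqref{P} if $v=u(\e\,\cdot)$ is a critical point of
$I$ on $X(\Omega/\e)$, and we call $I(v)$ its energy. Let $m_\e$ be the least
energy of a nodal solution; it is attained by Lemma \ref{nehari}. Let $U$ be the
positive radial ground state of $\Fs U+U=U^{p-1}$ in $\R^N$, and set
\[
I_0=I(U),\qquad M=\int_{\R^N}U,\qquad \ell=\operatorname{diam}\Omega .
\]
We say that solutions $u_\e$ \emph{have $k$ spikes} at
$\xi^\e=(\xi_1^\e,\dots,\xi_k^\e)$, with signs $\sigma_i\in\{\pm1\}$, if, as
$\e\to0$,
\[
\frac{|\xi_i^\e-\xi_j^\e|}{\e}\to\infty\quad(i\ne j),\qquad
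\Big\|u_\e(\e\,\cdot)-\sum_{i=1}^k\sigma_iU\Big(\cdot-\frac{\xi_i^\e}{\e}\Big)\Big\|\to0 .
\]

Our first result requires neither regularity nor connectedness of $\Omega$.

\begin{theorem}\label{T1}
Let $u_\e$ be least energy nodal solutions of \eqref{P}. Then, as $\e\to0$:

(i) $u_\e$ has two spikes $\xi_1^\e,\xi_2^\e$, with signs $+1,-1$, and
\[
\dist(\xi_i^\e,\Omega)\to0,\qquad |\xi_1^\e-\xi_2^\e|\to\ell ;
\]

(ii) $m_\e=2I_0+(aM^2+o(1))\,(\e/\ell)^{N+2s}$;

(iii) for each $\delta>0$ and all small $\e$,
\[
\pm u_\e>0\quad\text{in }\big\{x\in\Omega:\ \pm\big(|x-\xi_2^\e|-|x-\xi_1^\e|\big)\ge\delta\big\}.
\]
\end{theorem}

\begin{corollary}\label{C1}
For every $n$ there is a smooth bounded star-shaped domain $\Omega\subset\R^N$
such that, for all small $\e$, every least energy nodal solution of \eqref{P}
has more than $n$ nodal domains.
\end{corollary}

By (iii), for small $\e$ the supports of both $u_\e^+$ and $u_\e^-$ reach
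$\partial\Omega$. Thus the property established in \cite{BK} holds for
\eqref{P} in this regime without any symmetry.

Next we drop the minimality assumption. Let $\Omega$ be a $C^1$ domain with outer
unit normal $\nu$. For distinct points $\xi_1,\dots,\xi_k$, define
\[
\E(\xi)=\sum_{i<j}\frac{\sigma_i\sigma_j}{|\xi_i-\xi_j|^{N+2s}},\qquad
\F_i(\xi)=\frac{\nabla_{\xi_i}\E(\xi)}{N+2s}
=\sum_{j\ne i}\sigma_i\sigma_j\frac{\xi_j-\xi_i}{|\xi_j-\xi_i|^{N+2s+2}} .
\]
We call $\xi\in\overline\Omega{}^k$ an \emph{equilibrium} if its points are
distinct and
\[
\F_i(\xi)=0\ \text{ if }\xi_i\in\Omega,\qquad
\F_i(\xi)=|\F_i(\xi)|\,\nu(\xi_i)\ \text{ if }\xi_i\in\partial\Omega .
\]
Finally, let
\begin{equation}\label{kappa}
\kappa=\frac{a\,\pi^{\frac{N-1}2}\,\Gamma\big(\frac{N+4s+1}2\big)}{2\,\Gamma(N+2s+1)} .
\end{equation}

\begin{theorem}\label{T2}
Let $\Omega$ be a bounded $C^1$ domain. Suppose that, along a sequence $\e\to0$,
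solutions $u_\e$ have $k\ge2$ spikes at $\xi^\e\to\xi$. Assume one of the
following:

$(\mathcal A_1)$ $k=2$;

$(\mathcal A_2)$ all the signs $\sigma_i$ are equal;

$(\mathcal A_3)$ the points $\xi_1,\dots,\xi_k$ are distinct.

\noindent Then $\xi$ is an equilibrium, and
\begin{equation}\label{law}
\lim_{\e\to0}\frac{\kappa\,\e^{2s}}{\dist(\xi_i^\e,\partial\Omega)^{N+4s+1}}
=|\F_i(\xi)|,\qquad i=1,\dots,k .
\end{equation}
\end{theorem}

\begin{corollary}\label{C2}
Let $\Omega$ be a bounded $C^1$ domain.

(i) Nodal solutions whose energy tends to $2I_0$ have two spikes. Along
subsequences, these converge to distinct points of $\partial\Omega$ with
$\nu(\xi_1)=-\nu(\xi_2)=\frac{\xi_1-\xi_2}{|\xi_1-\xi_2|}$.

(ii) For least energy nodal solutions,
\[
\dist(\xi_i^\e,\partial\Omega)=(1+o(1))
\big(\kappa\,\ell^{N+2s+1}\e^{2s}\big)^{\frac1{N+4s+1}},\qquad i=1,2 .
\]

(iii) If solutions have $k\ge2$ spikes of the same sign, then
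$\min_i\dist(\xi_i^\e,\partial\Omega)\to0$.
\end{corollary}

Theorem \ref{T2} has the following converse.

\begin{theorem}\label{T3}
Let $\Omega$ be a bounded $C^1$ domain. Let
$\xi\in\mathcal M:=(\partial\Omega)^{k_0}\times\Omega^{k-k_0}$ be an equilibrium
for the signs $\sigma_1,\dots,\sigma_k$, with $\F_i(\xi)\ne0$ for $i\le k_0$.
Assume that $\xi$ is an isolated zero of the tangential gradient
$\nabla_{\mathcal M}\E$, with nonzero local degree. Then for all small $\e$ there
are solutions of \eqref{P} with $k$ spikes at $\xi^\e\to\xi$ and signs
$\sigma_i$. They are positive in $\Omega$ if all $\sigma_i=1$.
\end{theorem}

\begin{remark}
In an ellipsoid with distinct semiaxes, Theorem \ref{T3} gives a pair $\pm u_\e$
of nodal solutions for each of the $N$ axes. If $\Omega$ has a cavity of that
shape, it gives a positive solution concentrating at the two ends of each axis of
the cavity. Neither the limit positions nor the law \eqref{law} depend on $p$.
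We do not decide whether collisions can occur when $k\ge3$ and the signs are
mixed, although Proposition \ref{force} remains valid in that case.
\end{remark}

Let us describe the ideas of the proofs. Two spikes at distance $r$ interact with
energy of order $(\e/r)^{N+2s}$. A spike at distance $\delta$ from the boundary
costs only $(\e/\delta)^{N+4s}$. Hence the boundary can hold a spike back only
from very close by. In Theorem \ref{T1} the interaction is read off from the
cross term between $u^+$ and $u^-$; the same term drives the two balls apart in
the fractional Hong--Krahn--Szeg\H o inequality \cite{BP}. A comparison principle
and an iteration give the sharp decay of $u^+$ and $u^-$ separately, and a barrier
then locates the nodal set.

Theorems \ref{T2} and \ref{T3} need the exact force exerted by the boundary,
whereas \cite{DPDV} gives upper and lower bounds for the corresponding energy. We
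obtain this force without the Green function of $\Omega$, by testing the equation
with the gradient of the field that one spike generates in $\R^N$. The
self-interaction cancels by antisymmetry. What remains depends only on a weak
limit of the polynomial tail, which is why $C^1$ regularity is enough.

Section \ref{S2} collects preliminaries and decay estimates. Section \ref{S3}
proves Theorem \ref{T1} and Corollary \ref{C1}. Section \ref{S4} proves the
balance law, Theorem \ref{T2} and Corollary \ref{C2}. Section \ref{S5} proves
Theorem \ref{T3}.

\section{Preliminaries}\label{S2}

Throughout, we write
\[
\alpha=N+2s,\qquad \beta=N+4s+1,\qquad L=\Fs+1,\qquad f(t)=|t|^{p-2}t,\qquad D=\Omega/\e .
\]
Thus $\beta=\alpha+2s+1=2\alpha+1-N$. We put $v^\pm=\max\{\pm v,0\}$ and denote
the $L^q$ norm by $|\cdot|_q$. We fix a radial $\eta\in C_c^\infty(B_{3/4},[0,1])$
with $\eta=1$ on $B_{1/2}$, and set $\eta_\rho=\eta(\cdot/\rho)$. The scalar
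product of $H^s(\R^N)$ is
\[
\langle u,v\rangle=\mathcal D(u,v)+\int uv,\qquad
\mathcal D(u,v)=\frac12\iint\big(u(x)-u(y)\big)\big(v(x)-v(y)\big)J(x-y).
\]
We have $\mathcal D(z,z^+)\ge\mathcal D(z^+,z^+)$, and
\begin{equation}\label{cross}
\mathcal D(u,v)=-\iint u(x)v(y)J(x-y)\qquad\text{if }u,v\ge0\text{ and }uv=0 .
\end{equation}
We set
\[
\Pi(v)=\iint v^+(x)v^-(y)J(x-y),\qquad
S=\inf_{v\ne0}\frac{\|v\|^2}{|v|_p^2},\qquad A_0=S^{\frac p{p-2}} .
\]

\begin{proposition}\label{ground}
(i) {\rm(\cite{FQT,FLS})} Up to translations, $U$ is the only nonnegative
minimizer for $S$ with $|U|_p^p=A_0$. It is smooth and belongs to
$H^{2s+1}(\R^N)$, and $U\le C(1+|x|)^{-\alpha}$. The kernel of $L-f'(U)$ is
spanned by $\partial_1U,\dots,\partial_NU$.

(ii) If $v_n\ge0$, $\|v_n\|^2\to A_0$ and $|v_n|_p^p\to A_0$, then
$\|v_n-U(\cdot-P_n)\|\to0$ for some $P_n\in\R^N$.
\end{proposition}

Part (ii) is the usual compactness of minimizing sequences modulo translations
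(see \cite{Li,FQT}), combined with (i). Note that $I_0=\frac{p-2}{2p}A_0$.

The next proposition is proved in Appendix \ref{App}.

\begin{proposition}\label{kernel}
The convolution kernel $G$ of $L^{-1}$ is positive, radial and smooth away from
$0$, and $\int G=1$. For every $j\ge0$,
\[
|\nabla^jG(x)|\le C_j|x|^{-j}\min\{|x|^{2s-N},|x|^{-\alpha}\}.
\]
Moreover, $\nabla G(x)=\nabla J(x)+o(|x|^{-\alpha-1})$ as $|x|\to\infty$.
\end{proposition}

In particular, $G\in L^q$ for $1\le q<\frac N{N-2s}$. Since $U=G*U^{p-1}$, we
also have $M=\int U^{p-1}$.

\begin{lemma}[Comparison principle]\label{comp}
If $v\in X(D)$ satisfies $Lv=g$ weakly in $D$, with $g\in L^{p/(p-1)}(\R^N)$,
then $v^\pm\le G*g^\pm$.
\end{lemma}

\begin{proof}
The function $h=G*g^+$ is nonnegative and lies in $H^s(\R^N)$. Hence
$\phi=(v-h)^+\in X(D)$, and
$\|\phi\|^2\le\langle v-h,\phi\rangle=\int(g-g^+)\phi\le0$. The same argument
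applies to $-v$.
\end{proof}

To prove Theorems \ref{T2} and \ref{T3} together, we allow Lagrange multipliers
in the equation. Fix a radial $\zeta\in C_c^\infty(B_1)$ such that
$Z=\zeta\nabla U$ satisfies $\int(c\cdot Z)\nabla U=c$ for all $c\in\R^N$. We
consider the following situation along a sequence $\e\to0$, omitting the index
$\e$.

\medskip
\noindent$(\mathcal S)$ The function $v\in X(D)$, the points $P_i\in\R^N$ and the
vectors $c_i\in\R^N$ satisfy
\begin{equation}\label{proj}
Lv=g:=f(v)+\sum_{i=1}^k\sigma_i\,c_i\cdot Z(\cdot-P_i)\quad\text{weakly in }D .
\end{equation}
Moreover, $c_i\to0$, $|P_i-P_j|\to\infty$ for $i\ne j$, and
$\|v-\sum_i\sigma_iU_i\|\to0$, where $U_i=U(\cdot-P_i)$.

\begin{lemma}\label{decay}
Assume $(\mathcal S)$. Then, for small $\e$,
\begin{equation}\label{dec}
|v(x)|\le C\sum_i(1+|x-P_i|)^{-\alpha}.
\end{equation}
If all $c_i=0$, then $v^\pm$ obeys the same bound with the sum restricted to the
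indices with $\sigma_i=\pm1$.
\end{lemma}

\begin{proof}
Let $z=|v|$. For the second statement, let $z=v^\pm$ and restrict all sums below
accordingly. Then $z-\sum U_i\to0$ in $L^2$, and Lemma \ref{comp} gives
\begin{equation}\label{sub}
z\le G*\Big(z^{p-1}+o(1)\sum\mathbf 1_{B_1(P_i)}\Big).
\end{equation}
Fix $\tau$ with $\frac{p-2}{2_s^*}<\tau<\frac{2s}N$. By Young's inequality, a
bound for $z$ in $L^r$ with $r\ge2_s^*$ gives a bound in $L^{\tilde r}$, where
$\frac1{\tilde r}=\max\{0,\frac{p-1}r-\tau\}$. Starting from $r=2_s^*$, finitely
many steps give $|z|_\infty\le C$.

It follows that $z^{p-1}-\sum U_i^{p-1}\to0$ in $L^r$ for all $r\in[2,\infty)$.
By \eqref{sub}, $z\le\sum U_i+o(1)$ uniformly. So there is a fixed $T\ge1$ such
that $z^{p-2}\le\frac12$ outside $E=\bigcup B_T(P_i)$. Hence
$z\le\frac12G*z+C\,G*\mathbf 1_E$, and iteration yields
\[
z\le C\,\widetilde G*\mathbf 1_E,\qquad \widetilde G=\sum_{j\ge1}2^{1-j}G^{*j}.
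\]
Here $\widetilde G$ is the kernel of $(\Fs+\frac12)^{-1}$, which is a multiple of
a dilate of $G$. Proposition \ref{kernel} now gives the result.
\end{proof}

By \eqref{dec}, both $v-\sum\sigma_iU_i$ and $g-\sum\sigma_iU_i^{p-1}$ tend to
$0$ in $L^1$. Consequently,
\begin{equation}\label{dirac}
\int v\psi=M\sum_i\sigma_i\psi(P_i)+o(1)
\end{equation}
whenever the functions $\psi=\psi_\e$ are uniformly bounded and
$\psi(P_i+x)-\psi(P_i)\to0$ for all $x$ and $i$.

Since $v$ is bounded and $f$ is locally Lipschitz, the interior Schauder
estimates for $\Fs$ (see \cite[Section 2]{RS}) give
$v\in C^\gamma_{\rm loc}(D)$ for every $\gamma<1+2s$. In particular,
$v\in C^1(D)$ and \eqref{proj} holds pointwise in $D$.

The last lemma of this section is the nodal Nehari method of \cite{CCN}; see
\cite{TWW,GYZ} for the nonlocal case. We include the proof because $\Omega$ is an
arbitrary bounded open set. For sign-changing $v\in X(D)$, put
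\[
\Psi_v(t)=I(t_1v^+-t_2v^-)=I(t_1v^+)+I(t_2v^-)+t_1t_2\Pi(v),\qquad t\in[0,\infty)^2 .
\]

\begin{lemma}\label{nehari}
The level $m_\e$ is attained, and $m_\e=\inf_v\max_t\Psi_v(t)$, where $v$ runs
over the sign-changing functions in $X(D)$.
\end{lemma}

\begin{proof}
The function $\Psi_v$ is strictly concave in the variables $(t_1^p,t_2^p)$. It
tends to $-\infty$ at infinity and increases in $t_i$ for small $t_i$. So it has
exactly one critical point in $(0,\infty)^2$, its maximum. For a nodal solution
this point is $(1,1)$. It therefore suffices to find a nodal solution with energy
$m:=\inf_v\max\Psi_v$.

A minimizing sequence with $|v^\pm|_p=1$ is bounded. The embedding
$X(D)\subset L^p$ is compact and each $v\mapsto\Psi_v(t)$ is weakly lower
semicontinuous, so $m$ is attained at some $v$. Rescale $v^\pm$ so that
$I(v)=m$.

Suppose that $I'(v)\phi<0$ for some $\phi\in X(D)$. Choose $T$ so large that, on
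$Q=[T^{-1},T]^2$, we have $\partial_i\Psi_v>0$ where $t_i=T^{-1}$ and
$\partial_i\Psi_v<0$ where $t_i=T$. Set
$w_t=t_1v^+-t_2v^-+\chi(t)\phi$. Here $\chi\ge0$ is continuous, small, supported
close to $(1,1)$, and $\chi(1,1)>0$. Then every $w_t$, $t\in Q$, changes sign and
satisfies $I(w_t)<m$. The continuous map
$t\mapsto(I'(w_t)w_t^+,-I'(w_t)w_t^-)$ equals
$(t_1\partial_1\Psi_v,t_2\partial_2\Psi_v)$ on $\partial Q$. By Miranda's theorem
it vanishes at some $t$. For this $t$ we get $\max\Psi_{w_t}=I(w_t)<m$, a
contradiction.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

We first prove matching bounds for the energy.

\begin{proposition}\label{upper}
$m_\e\le2I_0+(aM^2+o(1))(\e/\ell)^\alpha$.
\end{proposition}

\begin{proof}
Expanding the square gives
\[
\|\eta_\rho U\|^2=\langle U,\eta_\rho^2U\rangle
+\frac12\iint U(x)U(y)\big(\eta_\rho(x)-\eta_\rho(y)\big)^2J(x-y).
\]
The first term is $\int\eta_\rho^2U^p\le A_0$. In the second, at least one
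variable lies outside $B_{\rho/2}$, where $U\le C\rho^{-\alpha}$. Also
$\int(\eta_\rho(x)-\eta_\rho(y))^2J(x-y)\,dy\le C\rho^{-2s}$ for all $x$. Hence
$\|\eta_\rho U\|^2\le A_0+C\rho^{-\alpha-2s}$. Since
$|\eta_\rho U|_p^p\ge A_0-C\rho^{N-p\alpha}$ and $p\alpha-N>\alpha+2s$, we obtain
\[
\max_{t\ge0}I(t\eta_\rho U)\le I_0+C\rho^{-\alpha-2s}.
\]

Fix disjoint balls $B_r(z_1),B_r(z_2)\subset\Omega$. Let
$\phi_i=(\eta_{r/\e}U)(\cdot-z_i/\e)$ and $v=\phi_1-\phi_2$. By dominated
convergence,
\[
\Pi(v)=(aM^2+o(1))\,\e^\alpha|z_1-z_2|^{-\alpha}.
\]
The maximum point of $\Psi_v$ tends to $(1,1)$. Thus Lemma \ref{nehari} gives
$m_\e\le2I_0+C\e^{\alpha+2s}+(1+o(1))\Pi(v)$. Finally, $|z_1-z_2|$ can be chosen
arbitrarily close to $\ell$.
\end{proof}

\begin{proposition}\label{lower}
Let $u_\e$ be nodal solutions, let $v=u_\e(\e\,\cdot)$, and assume that
$\limsup I(v)\le2I_0$. Then $u_\e$ has two spikes $\xi_1^\e,\xi_2^\e$ with signs
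$+1,-1$. Moreover, $\dist(\xi_i^\e,\Omega)\le\e$ for small $\e$, and
\[
I(v)\ge2I_0+(aM^2+o(1))\,\e^\alpha|\xi_1^\e-\xi_2^\e|^{-\alpha}.
\]
\end{proposition}

\begin{proof}
Put $A_\pm=|v^\pm|_p^p$. Testing the equation with $v^\pm$ and using
\eqref{cross}, we find
\begin{equation}\label{neh}
A_\pm=\|v^\pm\|^2+\Pi(v)\ge SA_\pm^{2/p}+\Pi(v).
\end{equation}
In particular, $A_\pm\ge A_0$. Since $I(v)=\frac{p-2}{2p}(A_++A_-)$, it follows
that $A_\pm\to A_0$ and $\|v^\pm\|^2\to A_0$. Proposition \ref{ground} (ii) gives
points $P_i=\xi_i^\e/\e$ with $\|v^+-U_1\|\to0$ and $\|v^--U_2\|\to0$. As
$v^+v^-=0$, we have $|P_1-P_2|\to\infty$. Also $v\not\equiv0$ in $B_1(P_i)$, so
$\dist(\xi_i^\e,\Omega)\le\e$.

The function $A\mapsto A-SA^{2/p}$ vanishes at $A_0$ and has derivative
$\frac{p-2}p$ there. By \eqref{neh},
$A_\pm-A_0\ge(\frac p{p-2}+o(1))\Pi(v)$, and hence
$I(v)\ge2I_0+(1+o(1))\Pi(v)$. For every $T>0$,
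\[
\Pi(v)\ge\frac a{(|P_1-P_2|+2T)^\alpha}\int_{B_T(P_1)}v^+\int_{B_T(P_2)}v^- .
\]
Letting first $\e\to0$ and then $T\to\infty$ gives
$\liminf|P_1-P_2|^\alpha\,\Pi(v)\ge aM^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
By Proposition \ref{upper}, Proposition \ref{lower} applies to $u_\e$. Comparing
the two bounds gives $\liminf|\xi_1^\e-\xi_2^\e|\ge\ell$, while
$|\xi_1^\e-\xi_2^\e|\le\ell+2\e$. This proves (i) and (ii).

For (iii) we may argue along a subsequence with $\xi_i^\e\to\xi_i$, and by
symmetry we treat only the positive sign. Put
\[
\Omega_\delta=\{y\in\overline\Omega:\ |y-\xi_2|-|y-\xi_1|\ge\delta\}.
\]
Let $O\supset\Omega_\delta$ be a bounded open set on which
$|y-\xi_2|-|y-\xi_1|\ge\delta/2$. Take $\psi\in C_c^\infty(O,[0,1])$ with $\psi=1$
on $\Omega_\delta$. With $v=u_\e(\e\,\cdot)$, split
\[
v^-=z_0+z,\qquad z_0(x)=\eta_{\delta/8}(\e x-\xi_2)\,v^-(x).
\]
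By the second part of Lemma \ref{decay}, $0\le z\le C_0\e^\alpha$. Both
$\int z_0$ and $\int_{|\e x-\xi_1|<\delta/4}v^+$ tend to $M$. Hence, uniformly
for $y=\e x\in O$,
\begin{equation}\label{gap}
(J*v^+-J*z_0)(x)\ge a\e^\alpha\Big[\frac{M-o(1)}{(|y-\xi_1|+\delta/4)^\alpha}
-\frac{M+o(1)}{(|y-\xi_2|-\delta/8)^\alpha}\Big]\ge c\,\e^\alpha
\end{equation}
with some $c>0$.

We use the barrier $\bar z(x)=C_0\e^\alpha(1-\psi(\e x))$, which satisfies
$|\Fs\bar z|\le C\e^{\alpha+2s}$. The function $\phi=(z-\bar z)^+$ lies in $X(D)$
and vanishes outside $\{v<0\}\cap(O/\e)$. On that set $z_0=0$ and $-1\le v<0$, so
$v-f(v)\le0$. Test the equation for $v=v^+-z_0-z$ with $\phi$. By \eqref{cross}
and \eqref{gap},
\[
\mathcal D(z,\phi)=\int\big(v-f(v)-J*v^++J*z_0\big)\phi\le-c\,\e^\alpha\int\phi .
\]
Therefore, for small $\e$,
\[
\mathcal D(\phi,\phi)\le\mathcal D(z-\bar z,\phi)
\le(-c\,\e^\alpha+C\e^{\alpha+2s})\int\phi\le0 .
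\]
Thus $\phi=0$, and so $v^-=0$ in $\Omega_\delta/\e$.

Finally, suppose that $v(x)=0$ at a point with
$\e x\in\Omega\cap\Omega_{2\delta}$. Then $z=0$ in $B_{\delta/(2\e)}(x)$. The
equation at $x$ and \eqref{gap} give
\[
0=-\Fs v(x)=(J*v^+-J*z_0-J*z)(x)\ge c\,\e^\alpha-C\e^{\alpha+2s},
\]
which is impossible for small $\e$. Hence $u_\e>0$ in
$\Omega\cap\Omega_{2\delta}$. Since $\delta$ is arbitrary, (iii) follows.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C1}]
Take distinct unit vectors $\omega_1=e_1,\omega_2,\dots,\omega_n$ with
$\omega_j\cdot e_1>\frac23$. Put $q_0=-e_1$, $q_1=4e_1$ and $q_j=3\omega_j$ for
$j\ge2$. Let $\Sigma$ be the union of the segments $[0,q_j]$, $0\le j\le n$. Its
diameter is $5$, and it is attained only by the pair $q_0,q_1$.

Choose a smooth positive function $R$ on the unit sphere such that the domain
$\Omega=\{r\omega:\ |\omega|=1,\ 0\le r<R(\omega)\}$ contains $\Sigma$ and lies in
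a small neighbourhood of it. If the neighbourhood is small enough, every
diametral pair of $\overline\Omega$ is close to $\{q_0,q_1\}$. The corresponding
bisector is then close to $\{x_1=\frac32\}$. Moreover, $q_1,\dots,q_n$ lie in
different components of $\Omega\cap\{x_1>1\}$.

Since $q_j\cdot e_1>2$ for $j\ge1$, Theorem \ref{T1} shows that, for small $\e$
and up to a change of sign, $u_\e(q_j)>0$ for $1\le j\le n$, while $u_\e<0$ in
$\Omega\cap\{x_1\le1\}$. Thus $u_\e$ has at least $n+1$ nodal domains.
\end{proof}

\section{The balance law}\label{S4}

From now on, $\Omega$ is a bounded $C^1$ domain. Assume $(\mathcal S)$ with
$k\ge2$, and put
\[
\xi_i^\e=\e P_i,\qquad \delta_i=\dist(\xi_i^\e,\R^N\setminus\Omega),\qquad
r_i=\min_{j\ne i}|\xi_i^\e-\xi_j^\e| .
\]
There is $c>0$ such that $|B_1(x)\setminus D|\ge c$ for all $x\notin D$ and
$\e\le1$. Since $U>0$, while $v=0$ outside $D$, condition $(\mathcal S)$ forces
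$\delta_i/\e\to\infty$. Let $\nu_i$ be the outer normal at a point of
$\partial\Omega$ nearest to $\xi_i^\e$.

\begin{proposition}\label{force}
Assume $(\mathcal S)$. Then, for each $i$,
\begin{equation}\label{bal}
\frac{c_i}{\alpha aM^2\e^{\alpha+1}}=\F_i(\xi^\e)-\kappa\,\frac{\e^{2s}}{\delta_i^\beta}\,\nu_i
+o\Big(\frac{\e^{2s}}{\delta_i^\beta}+\frac1{r_i^{\alpha+1}}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Replacing $v$ by $\sigma_iv$ and every $\sigma_j$ by $\sigma_i\sigma_j$ changes
neither $c_i$ nor $\F_i$. So we assume $\sigma_i=1$, and we translate so that
$P_i=0$. Put
\[
d=\delta_i/\e,\qquad R=r_i/\e,\qquad \rho=\min\{d,R/2\}\to\infty .
\]
Then $B_\rho\subset D$, and $|v|\le C(1+|x|)^{-\alpha}$ in $B_{R/2}$ by
\eqref{dec}. It suffices to argue along subsequences. Thus we may assume that
$\nu_i\to\nu_0$, and that $R/d$ is either bounded or tends to $\infty$. Define
\[
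\chi=\eta_{\rho/4},\qquad w=G*(\chi g),\qquad \Phi=(1-\eta_\rho)\nabla w,\qquad
\Phi_0=(1-\eta)\nabla J .
\]

{\bf Step 1.} We show that
\begin{equation}\label{st1}
\langle v,\Phi\rangle=-c_i+o(|c_i|)+o(\rho^{-\beta}).
\end{equation}
Since $\chi g\in C_c^1(\R^N)$, the components of $\nabla w$ lie in $H^s(\R^N)$
and $L\nabla w=\nabla(\chi g)$. Integrating by parts gives
\begin{equation}\label{st1a}
\langle v,\nabla w\rangle=\int v\,\nabla(c_i\cdot Z)+\frac1p\int|v|^p\nabla\chi
=-c_i+o(|c_i|)+O(\rho^{N-1-p\alpha}).
\end{equation}
The components of $\eta_\rho\nabla w$ lie in $X(D)$. By \eqref{proj} and the
oddness of $\nabla G$,
\[
\langle v,\eta_\rho\nabla w\rangle=\int\eta_\rho\,g\,\nabla w
=\frac12\iint\nabla G(x-y)\big[\eta_\rho(x)\chi(y)-\eta_\rho(y)\chi(x)\big]g(x)g(y).
\]
The bracket is at most $C|x-y|/\rho$ in absolute value, and the function
$K(x)=\min\{|x|^{2s-N},|x|^{-\alpha}\}$ is integrable. So the last equality is
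justified by replacing $G$ with $(1-\eta_\tau)G$ and letting $\tau\to0$.

The bracket vanishes if both variables lie in $B_{\rho/8}$, or if one of them
lies outside $B_\rho$. Hence
\[
|\langle v,\eta_\rho\nabla w\rangle|\le\frac C\rho
\int_{B_\rho\setminus B_{\rho/8}}|g(x)|\int_{B_\rho}K(x-y)|g(y)|\,dy\,dx .
\]
The inner integral is at most $C\rho^{-\alpha}$. Indeed, for $|y|<\rho/16$ we use
$K(x-y)\le C\rho^{-\alpha}$ and $|g|_1\le C$. For the other $y$ we use
$|g(y)|\le C\rho^{-\alpha}$ and $K\in L^1$. Since
$|g(x)|\le C\rho^{-(p-1)\alpha}$ in the outer integral, we get
$\langle v,\eta_\rho\nabla w\rangle=O(\rho^{N-1-p\alpha})$. This is
$o(\rho^{-\beta})$ because $p>2$. Subtracting it from \eqref{st1a} gives
\eqref{st1}.

{\bf Step 2.} We describe $\Phi$. The function $\chi g$ is supported in
$B_{\rho/4}$ and tends to $U^{p-1}$ in $L^1$. By Proposition \ref{kernel} and
dominated convergence, uniformly for $|x|\ge\rho/2$,
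\begin{equation}\label{far}
|\nabla^jw(x)|\le C_j|x|^{-\alpha-j},\qquad
\nabla w(x)=M\nabla J(x)+o(1)\,|x|^{-\alpha-1}.
\end{equation}
So $\widetilde\Phi(y)=\rho^{\alpha+1}\Phi(\rho y)$ is bounded in $C^3(\R^N)$ and
tends uniformly to $M\Phi_0$. By interpolation it converges in $C^2(\R^N)$.
Therefore $\Fs\widetilde\Phi\to M\Theta$ uniformly, where $\Theta=\Fs\Phi_0$. The
function $\Theta$ is continuous, odd and vanishes at infinity.

We write $\langle v,\Phi\rangle=T_1+T_2+T_3$, where
\[
T_1=\int_{|x|\ge R/2}v\Phi,\qquad T_2=\int_{|x|<R/2}v\Phi,\qquad T_3=\int v\,\Fs\Phi .
\]
For $|x|\ge R/2$ we have $\Phi=\nabla w$. We use \eqref{far} and apply
\eqref{dirac} with $\psi=R^{\alpha+1}\mathbf 1_{\{|x|\ge R/2\}}\nabla J$. This
gives
\begin{equation}\label{t1}
T_1=M^2\sum_{j\ne i}\sigma_j\nabla J(P_j)+o(R^{-\alpha-1})
=-\alpha aM^2\e^{\alpha+1}\F_i(\xi^\e)+o(R^{-\alpha-1}).
\end{equation}
With $V(y)=\rho^\alpha v(\rho y)$, scaling gives
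\begin{equation}\label{t23}
T_2=\rho^{-\beta}\int_{\frac12<|y|<\frac R{2\rho}}V\widetilde\Phi\,dy,\qquad
T_3=\rho^{-\beta}\Big(M\int v(x)\,\Theta(x/\rho)\,dx+o(1)\Big).
\end{equation}
In the first integral, $|V|\le C|y|^{-\alpha}$ and
$|\widetilde\Phi|\le C|y|^{-\alpha-1}$. Thus $T_2$ and $T_3$ are
$O(\rho^{-\beta})$.

{\bf Step 3.} We show that
\begin{equation}\label{st3}
T_2+T_3=\alpha aM^2\kappa\,d^{-\beta}\nu_0+o(d^{-\beta}+R^{-\alpha-1}).
\end{equation}
If $R/d$ is bounded, then $d^{-\beta}\le\rho^{-\beta}=o(R^{-\alpha-1})$, and
\eqref{st3} holds.

Now let $R/d\to\infty$, so that $\rho=d$. Since $\Theta(0)=0$ and
$|P_j|/d\to\infty$ for $j\ne i$, \eqref{dirac} gives $T_3=o(d^{-\beta})$. Also
$\delta_i\to0$, because $r_i\le\ell$. As $\partial\Omega$ is $C^1$, the sets
$D/d$ converge to the half-space $\mathbb H=\{y\cdot\nu_0<1\}$ in the following
sense. Each compact subset of $\mathbb H$ is eventually contained in $D/d$, and
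each compact subset of $\R^N\setminus\overline{\mathbb H}$ is eventually disjoint
from it.

Let $\psi\in C_c^\infty(\mathbb H\setminus\{0\})$. Testing \eqref{proj} with
$d^{2s}\psi(\cdot/d)$ gives
\[
\int V\psi+\int v(x)\,(\Fs\psi)(x/d)\,dx=O(d^{-(p-2)\alpha}).
\]
By \eqref{dirac}, the second integral tends to $M\Fs\psi(0)=-M\int J\psi$. Hence
$V$ converges weakly-$*$ in $L^\infty_{\rm loc}(\R^N\setminus\{0\})$ to
$MJ\mathbf 1_{\mathbb H}$. By \eqref{t23} and the bounds that follow it,
\[
d^\beta T_2\to M^2\int_{\mathbb H}J\Phi_0 .
\]
The function $J\Phi_0$ is odd and integrable, and it equals $\frac12\nabla(J^2)$
outside $\mathbb H$. So the divergence theorem gives
\[
\int_{\mathbb H}J\Phi_0=-\frac12\int_{\R^N\setminus\mathbb H}\nabla(J^2)
=\frac{a^2\nu_0}2\int_{\R^{N-1}}\frac{dz}{(1+|z|^2)^\alpha}
=\frac{a^2\pi^{\frac{N-1}2}\Gamma(\beta/2)}{2\,\Gamma(\alpha)}\,\nu_0 .
\]
By \eqref{kappa} this equals $\alpha a\kappa\,\nu_0$, which proves \eqref{st3}.

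Finally, $\rho^{-\beta}\le d^{-\beta}+o(R^{-\alpha-1})$. So \eqref{st1},
\eqref{t1} and \eqref{st3} show that $|c_i|\le C(d^{-\beta}+R^{-\alpha-1})$, and
then that
\[
c_i=\alpha aM^2\big(\e^{\alpha+1}\F_i(\xi^\e)-\kappa\,d^{-\beta}\nu_i\big)
+o(d^{-\beta}+R^{-\alpha-1}).
\]
Since $d^{-\beta}=\e^{\alpha+1}\e^{2s}\delta_i^{-\beta}$, this is \eqref{bal}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
We apply \eqref{bal} with $c_i=0$.

{\bf Case $(\mathcal A_3)$.} Here $r_i\ge c>0$ and $\F_i(\xi^\e)\to\F_i(\xi)$. By
\eqref{bal}, $\e^{2s}\delta_i^{-\beta}$ is bounded and
\[
\kappa\,\e^{2s}\delta_i^{-\beta}\nu_i\to\F_i(\xi).
\]
This gives \eqref{law}. If $\xi_i\in\Omega$, the left side tends to $0$. If
$\xi_i\in\partial\Omega$, then $\nu_i\to\nu(\xi_i)$. Hence $\xi$ is an
equilibrium.

{\bf Cases $(\mathcal A_1)$ and $(\mathcal A_2)$.} We show that $(\mathcal A_3)$
holds. Otherwise, after passing to a subsequence and relabelling,
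$r:=\min_ir_i=|\xi_1^\e-\xi_2^\e|\to0$. We may also assume that
$(\xi_i^\e-\xi_1^\e)/r$ tends to a point $y_i$ for $i\le n$, and to infinity for
$i>n$. Here $n\ge2$, and the $y_i$ are distinct. Let $\E'$ and $\F_i'$ be defined
like $\E$ and $\F_i$, using only the first $n$ points.

Multiplying \eqref{bal} by $r^{\alpha+1}$, we find
\[
\F_i'(y)=\lim\kappa\,r^{\alpha+1}\e^{2s}\delta_i^{-\beta}\nu_i,\qquad i\le n .
\]
If $\xi_1\in\Omega$, all these limits vanish. If $\xi_1\in\partial\Omega$, they
are nonnegative multiples of the same vector $\nu(\xi_1)$. Since
$\sum_i\F_i'(y)=0$, they vanish in this case too. By homogeneity,
\begin{equation}\label{euler}
\E'(y)=-\sum_{i\le n}y_i\cdot\F_i'(y)=0 .
\end{equation}
This is impossible if $n=2$, or if all the signs are equal.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C2}]
For two spikes of opposite sign,
$\F_1=-\F_2=(\xi_1-\xi_2)|\xi_1-\xi_2|^{-\alpha-2}\ne0$. So (i) follows from
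Proposition \ref{lower} and Theorem \ref{T2}. Statement (ii) follows from
\eqref{law} and Theorem \ref{T1} (i). If (iii) failed, a subsequence would
converge to an equilibrium in $\Omega^k$. As in \eqref{euler}, this would give
$\E(\xi)=0$, whereas $\E>0$ for equal signs.
\end{proof}

\section{Existence results}\label{S5}

We prove Theorem \ref{T3} by a Lyapunov--Schmidt reduction, as in
\cite{DPW,DPDV}. By Proposition \ref{force}, no rate is needed for the correction
term.

Choose a small coordinate ball $O\subset\mathcal M$ around $\xi$, and $T>1$, with
the following properties. The points of each $z\in\overline O$ are distinct,
$\xi$ is the only zero of $\nabla_{\mathcal M}\E$ in $\overline O$, and
\begin{equation}\label{box}
\kappa T^{-\beta}<\F_i(z)\cdot\nu(z_i)<\kappa T^\beta\qquad(z\in\overline O,\ i\le k_0).
\end{equation}
For $(z,t)$ in the compact set $\Lambda=\overline O\times[T^{-1},T]^{k_0}$, define
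$P_i$ by
\[
\e P_i=z_i-t_i\,\e^{2s/\beta}\nu(z_i)\quad(i\le k_0),\qquad \e P_i=z_i\quad(i>k_0).
\]
Since $\partial\Omega$ is $C^1$, we have, uniformly on $\Lambda$,
\begin{equation}\label{geo}
\delta_i=(t_i+o(1))\,\e^{2s/\beta},\qquad \nu_i=\nu(z_i)+o(1)\qquad(i\le k_0).
\end{equation}

\begin{lemma}\label{LS}
For small $\e$ there is a continuous map
$\Lambda\ni(z,t)\mapsto(v,c)\in X(D)\times\R^{Nk}$ such that \eqref{proj} holds.
Moreover, $\|v-\sum\sigma_iU_i\|+|c|\to0$ uniformly on $\Lambda$.
\end{lemma}

\begin{proof}
Let $\rho=\e^{2s/\beta-1}/(2T)$ and $W=\sum\sigma_i(\eta_\rho U)(\cdot-P_i)$.
Then $W\in X(D)$ and $\|W-\sum\sigma_iU_i\|\to0$. Put $Z_i=Z(\cdot-P_i)$, and
define $\mathcal N:X(D)\times\R^{Nk}\to X(D)^*\times\R^{Nk}$ by
\[
\mathcal N(\phi,c)=\Big(L(W+\phi)-f(W+\phi)-\sum_i\sigma_ic_i\cdot Z_i,\
\Big(\int\phi Z_i\Big)_{1\le i\le k}\Big).
\]
Then $\mathcal N(0)\to0$ uniformly on $\Lambda$. The map
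$f':L^p\to L^{p/(p-2)}$ is uniformly continuous on bounded sets. Hence, on the
unit ball, $\mathcal N'$ has a modulus of continuity independent of $\e$ and
$(z,t)$.

We claim that $\mathcal N'(0)$ has a uniformly bounded inverse for small $\e$. It
is Fredholm of index zero. So if the claim fails, there are $\e\to0$, points of
$\Lambda$, and $(\phi,c)$ with $\|\phi\|+|c|=1$ and $\mathcal N'(0)(\phi,c)\to0$.
Along a subsequence, $\phi(\cdot+P_i)\rightharpoonup\phi_i$ and
$c_i\to\bar c_i$. Since $\dist(P_i,\partial D)\to\infty$, the limits satisfy
\[
L\phi_i-f'(U)\phi_i=\sigma_i\bar c_i\cdot Z\ \text{ in }\R^N,\qquad\int\phi_iZ=0 .
\]
Testing with $\nabla U$ gives $\bar c_i=0$. Proposition \ref{ground} (i) then
gives $\phi_i=0$. Thus $\phi(\cdot+P_i)\to0$ in $L^2_{\rm loc}$, and $f'(W)$ is
uniformly small far from the points $P_i$. It follows that
$\|\phi\|^2=\int f'(W)\phi^2+o(1)\to0$, a contradiction.

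Consequently, $\mathrm{id}-\mathcal N'(0)^{-1}\mathcal N$ is a contraction of a
fixed small ball. Its fixed point $(\phi,c)$ depends continuously on $(z,t)$ and
has norm $O(\|\mathcal N(0)\|)$. We take $v=W+\phi$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
By Lemma \ref{LS}, $(\mathcal S)$ holds along any sequence $\e\to0$ and any
sequence of points of $\Lambda$. By Proposition \ref{force} and \eqref{geo}, the
maps $(z,t)\mapsto c/(\alpha aM^2\e^{\alpha+1})$ therefore converge uniformly on
$\Lambda$ to the map $\mathcal G$ given by
\[
\mathcal G_i(z,t)=\F_i(z)-\kappa\,t_i^{-\beta}\nu(z_i)\quad(i\le k_0),\qquad
\mathcal G_i(z,t)=\F_i(z)\quad(i>k_0).
\]
Split $\R^{Nk}$ into the tangent and normal spaces of $\mathcal M$ at $z$, using
continuous frames over $\overline O$. In these frames, $\mathcal G$ becomes
\[
\Big(\alpha^{-1}\nabla_{\mathcal M}\E(z),\
\big(\F_i(z)\cdot\nu(z_i)-\kappa\,t_i^{-\beta}\big)_{i\le k_0}\Big).
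\]
By \eqref{box}, the linear homotopy from this map to
$(\alpha^{-1}\nabla_{\mathcal M}\E(z),(t_i-1)_{i\le k_0})$ has no zero on
$\partial\Lambda$. So the degree of $\mathcal G$ equals, up to sign, the local
degree of $\nabla_{\mathcal M}\E$ at $\xi$, which is nonzero.

Hence for small $\e$ there is $(z^\e,t^\e)\in\Lambda$ at which $c=0$. The
corresponding function $u_\e=v(\cdot/\e)$ solves \eqref{P} and has $k$ spikes.
Since $\mathcal G(z^\e,t^\e)\to0$, we have $z^\e\to\xi$.

If all $\sigma_i=1$, then $|v^-|_p\to0$. By \eqref{neh}, $v^-\ne0$ would imply
$|v^-|_p^p\ge A_0$, so $v\ge0$ for small $\e$. At a zero $x\in D$ of $v$ we would
have $Lv(x)<0=f(v(x))$. Therefore $v>0$ in $D$.
\end{proof}

\appendix
\section{}\label{App}

\begin{proof}[Proof of Proposition \ref{kernel}]
For $n\ge N$, let $p_t^{(n)}(|x|)$ be the heat kernel of $\Fs$ in $\R^n$. Let
$a_n$ be the constant $a$ with $N$ replaced by $n$. The function $p_1^{(n)}$ is
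positive and bounded, and $r^{n+2s}p_1^{(n)}(r)\to a_n$ as $r\to\infty$ by
\cite[Theorem 2.1]{BG}. By scaling,
\[
p_t^{(n)}(r)\le C\min\{t^{-\frac n{2s}},\,t\,r^{-n-2s}\},\qquad
\lim_{r\to\infty}r^{n+2s}p_t^{(n)}(r)=a_nt .
\]
Hence $G_n(r)=\int_0^\infty e^{-t}p_t^{(n)}(r)\,dt$ satisfies
\begin{equation}\label{Gn}
0<G_n(r)\le C\min\{r^{2s-n},r^{-n-2s}\},\qquad
\lim_{r\to\infty}r^{n+2s}G_n(r)=a_n .
\end{equation}
Moreover, $G(x)=G_N(|x|)$ and $\int G=1$.

By subordination, $G_n$ is a mixture of the Gaussians
$(4\pi\tau)^{-n/2}e^{-r^2/(4\tau)}$, with a mixing measure that does not depend on
$n$. Therefore $G_n'(r)=-2\pi r\,G_{n+2}(r)$. By induction, each derivative of $G$
of order $j$ is a finite sum of terms $q(x)G_{N+2m}(|x|)$, where $q$ is a
homogeneous polynomial of degree $2m-j$. The derivative bounds now follow from
\eqref{Gn}. Finally, $2\pi a_{N+2}=\alpha a$, so
\[
\nabla G(x)=-2\pi x\,G_{N+2}(|x|)=-(\alpha a+o(1))\frac x{|x|^{\alpha+2}}
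=\nabla J(x)+o(|x|^{-\alpha-1}).\qedhere
\]
\end{proof}

\end{document}
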